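\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\OO{\mathcal{O}}
\def\F{\mathcal{F}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\K{\mathcal{K}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Divisors of low degree via B\'ezout's theorem]
{Divisors of low degree on simple abelian varieties via B\'ezout's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pareschi proved a conjecture of Debarre and Hacon according to which, on a
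simple complex abelian variety of dimension $g$, the divisors of a
polarization of degree $<g$ have mild singularities. This note gives a short
proof, in which the Fourier--Mukai transform, Le Potier vanishing and the
syzygy theorem are replaced by one dimension count.
\end{abstract}

\maketitle
\setlength{\parskip}{.1in}

The theorems of Koll\'ar and Ein--Lazarsfeld on the singularities of theta
divisors (\cite[Theorem 17.13]{kollar}, \cite{el}) were carried further by
Hacon and Debarre--Hacon (\cite{hacon1}, \cite{hacon2}, \cite{dh}), who
reached other polarizations of small degree. The purpose of this note is to
give a simple proof of the following result of Pareschi \cite{p}. It had been
conjectured in \cite{dh}, and established there for $g>(\chi(\ell)+1)^2/4$.
The ground field is $\mathbb C$.

\begin{theoremalpha}\label{main}
Let $A$ be a simple abelian variety of dimension $g$, and $\ell$ a
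polarization on $A$ such that $\chi(\ell)<g$.
\begin{enumerate}
\item Any effective divisor $E$ of class $\ell$ is prime, is normal, and has
rational singularities.
\item Let $D$ be an effective divisor of class $m\ell$, where $m\ge2$. Either
$D=mE$ for a divisor $E$ of class $\ell$, or else $\lfloor\frac1mD\rfloor=0$
and $(A,\frac1mD)$ is log terminal.
\end{enumerate}
\end{theoremalpha}

As in \cite{dh} and \cite{p}, the theorems of Green and Lazarsfeld reduce this
to a statement about ideal sheaves. Write $P_\alpha$ for the line bundle
corresponding to $\alpha\in\widehat A=\mathrm{Pic}^0A$ and, for a coherent
sheaf $\F$ on $A$, put
\[
V^i(\F)=\{\alpha\in\widehat A\mid H^i(A,\F\otimes P_\alpha)\neq0\},
\qquad V_{>0}(\F)=\bigcup_{i>0}V^i(\F).
\]

\begin{theoremalpha}\label{basic}
Let $L$ be an ample line bundle, of class $\ell$, on an abelian variety $A$ of
dimension $g$. Let $\emptyset\ne Z\subsetneq A$ be a closed subscheme which is
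not a divisor of class $\ell$, and whose support is not invariant under any
non-zero abelian subvariety.
\begin{enumerate}
\item If $V_{>0}(\I_Z\otimes L)=\emptyset$, then $\chi(\ell)>g$.
\item If $V_{>0}(\I_Z\otimes L)$ is finite, then $\chi(\ell)\ge g$.
\end{enumerate}
\end{theoremalpha}

This contains \cite[Theorem B]{p}, where the support of $Z$ is assumed to be
geometrically non-degenerate, that is,
$\dim(Z+B)=\min\{g,\dim Z+\dim B\}$ for all abelian subvarieties $B$.
Theorem \ref{main} only requires the case of a simple $A$, where the condition
on the support is automatic.

In that case the argument runs as follows. Let $d=\chi(\ell)$. For $u$ outside
a finite set $S\subset A$, the sections of $L$ vanishing on $Z+u$ form a space
$K_u$ of constant dimension $r>0$. Take a section $s$ and a point $x$ with
$s(x)\neq0$. The two conditions on $u$
\[
\text{``$s$ belongs to $K_u$''}\qquad\text{and}\qquad
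\text{``$x$ is a base point of $K_u$''}
\]
are incompatible, and are given locally by $d-r$ and $r$ equations
respectively. For suitable $s$ and $x$, each of them has a solution. If
$d\le g$, B\'ezout's theorem for simple abelian varieties makes the closures
of the two loci meet in dimension at least $g-d$. They can only meet inside
$S$, and Theorem \ref{basic} follows.

The closest earlier argument is that of Debarre and Hacon
\cite[Lemma 5(e)]{dh}, from which we take the spaces $K_u$, the first of the
two loci, and the use of B\'ezout's theorem. They intersect $r+1$ loci of the
first kind, at a cost of $(r+1)(d-r)$ in codimension, which is why their bound
is quadratic. The new step is to use one locus of each kind. These are the
preimages of two disjoint Schubert varieties, a device familiar from the
generalizations of Tango's theorem on morphisms to Grassmannians
(\cite{tango}, \cite{no}, \cite{mos}).

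The proof in \cite{p} combines an inequality from \cite{dh} with the
Fourier--Mukai theory of generic vanishing sheaves, the ampleness of M-regular
sheaves, Le Potier vanishing and the Evans--Griffith syzygy theorem. The later
refinement by Jiang and Liu \cite{jl} builds on the same estimates. None of
these results enters the present proof of Theorem \ref{main}. The assertions
that $E$ is prime and that $\lfloor\frac1mD\rfloor=0$, which \cite{p} quotes
from \cite{dh}, also come out of the same argument.

Theorem \ref{main} is completely proved in \S\S1--2. Section 3 is a
supplement, which proves Theorem \ref{basic} when $A$ is not simple.

\section{Background on generic vanishing and abelian varieties}

We first state the two standard results which, here as in \cite{dh} and
\cite{p}, link singularities to the loci $V_{>0}$. The first is the generic
vanishing and linearity theorem, combined with Grauert--Riemenschneider
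vanishing.

\begin{theorem}[Green--Lazarsfeld \cite{gl1}, \cite{gl2}; see
{\cite[Remark 1.6]{el}}]\label{gl}
Let $T$ be a smooth projective variety and $f:T\to A$ a morphism to an abelian
variety, generically finite onto its image. Then $V_{>0}(f_*\omega_T)$ is a
finite, possibly empty, union of translates of proper abelian subvarieties of
$\widehat A$. In particular, it is finite if $A$ is simple.
\end{theorem}

The \emph{divisorial part} of a non-zero ideal sheaf $\I$ is the effective
divisor $G$ such that $\I=\OO_A(-G)$ outside a subset of codimension $\ge2$.

\begin{proposition}\label{ideals}
Let $A$ be an abelian variety.

\noindent\emph{(1) (\cite[Proposition 3.1]{el},
\cite[Proposition 9.3.48]{laz})} Let $E$ be a prime divisor and $f:T\to E$ a
resolution. The adjoint ideal $\adj(E)$ has divisorial part $0$ and fits into
an exact sequence
\[
0\to\OO_A\to\adj(E)\otimes\OO_A(E)\to f_*\omega_T\to0.
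\]
It equals $\OO_A$ if and only if $E$ is normal with rational singularities.

\noindent\emph{(2) (\cite[\S\S9.2--9.3]{laz}, \cite[\S3]{ev})} Let $L$ be a
line bundle and $D\in|L^m|$. The multiplier ideal $\J(\frac1mD)$ has
divisorial part $\lfloor\frac1mD\rfloor$, and equals $\OO_A$ if and only if
$(A,\frac1mD)$ is log terminal. The sheaf $\J(\frac1mD)\otimes L$ is a direct
summand of $f_*\omega_T$ for some generically finite $f:T\to A$, with $T$
smooth and projective (possibly disconnected).
\end{proposition}

In (2), one takes a log resolution $\mu:A'\to A$ of $D$, and $T$ is a
resolution of the $m$-cyclic cover of $A'$ defined by $\mu^*D\in|\mu^*L^m|$.
The direct image of $\omega_T$ on $A'$ has the summand
$\omega_{A'}\otimes\mu^*L(-\lfloor\frac1m\mu^*D\rfloor)$, whose direct image
on $A$ is $\J(\frac1mD)\otimes L$ by definition.

The next two lemmas are also known, and we prove them to show that they are
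elementary. The first is B\'ezout's theorem for abelian varieties, due to
Barth, Prasad and Debarre (see \cite{debarre}, and \cite{dm} for the history).
The proof is the usual one, as in \cite[\S4]{jl}.

\begin{lemma}\label{bezout}
Let $X,Y$ be irreducible closed subvarieties of an abelian variety $A$ of
dimension $g$, and let $W=X-Y$ be the set of differences.
\begin{enumerate}
\item If $\dim W<\dim X+\dim Y$, then $W$ is invariant under a non-zero
abelian subvariety.
\item If $A$ is simple and $\dim X+\dim Y\ge g$, then $X\cap Y$ is non-empty,
of dimension at least $\dim X+\dim Y-g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We view all tangent spaces inside $T_0A$. Let $w$ be a smooth point of
$W$. The fibre of $X\times Y\to W$ over $w$ is isomorphic to $X\cap(Y+w)$,
which therefore contains an irreducible curve $C$. For each smooth point
$c\in C$, the curve $C-(c-w)$ lies in $W$ and passes through $w$, so
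$T_cC\subset T_wW$. These lines span the tangent space of the abelian
subvariety $B\ne0$ generated by $C-C$. Thus $T_0B\subset T_wW$. This is a
closed condition on $w$, and $A$ has only countably many abelian subvarieties,
so a single $B$ works for all smooth points $w$. By generic smoothness the
fibres of $W\to A/B$ have dimension $\dim B$, that is, $W+B=W$.

(2) By (1) we have $W=A$. Hence $0\in W$, which means $X\cap Y\neq\emptyset$.
The dimension estimate holds for any non-empty intersection in a smooth
variety.
\end{proof}

The second lemma is obtained in \cite{p} from Mukai's theory of homogeneous
bundles. Only the numerical side of the Fourier--Mukai transform matters, and
this amounts to a Riemann--Roch computation on $A\times A$, in the manner of
\cite[\S16]{mumford}.

Let $p,q,\sigma:A\times A\to A$ be the two projections and the sum, and let
$t_a$ be the translation by $a$. For an ample line bundle $M$, let
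$\varphi_M:A\to\widehat A$ be the isogeny $a\mapsto t_a^*M\otimes M^{-1}$.

\begin{lemma}\label{positive}
Let $L$ be an ample line bundle of class $\ell$, and $Z\subsetneq A$ a closed
subscheme such that $V_{>0}(\I_Z\otimes L)$ is finite. Then
$\chi(\I_Z\otimes L)>0$, unless $Z$ is a divisor of class $\ell$.
\end{lemma}

\begin{proof}
Put $\F=\I_Z\otimes L$ and suppose $\chi(\F)\le0$. Then $\F\otimes P_\alpha$
has no cohomology at all, except for finitely many $\alpha$. Let $M$ be ample
and $\Lambda=\sigma^*M\otimes p^*M^{-1}\otimes q^*M^{-1}$. The restriction of
$p^*\F\otimes\Lambda$ to $A\times\{a\}$ is $\F\otimes P_{\varphi_M(a)}$, so
all the sheaves $R^iq_*(p^*\F\otimes\Lambda)$ have finite support. Twisting by
$q^*M$ therefore leaves the Euler characteristic unchanged:
\[
\chi(p^*\F\otimes\Lambda)
=\chi\bigl(p^*(\F\otimes M^{-1})\otimes\sigma^*M\bigr)
=\chi(\F\otimes M^{-1})\,\chi(M).
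\]
The last equality is the K\"unneth formula, since $(p,\sigma)$ is an
automorphism of $A\times A$.

As $\Lambda$ is trivial on both axes, $c_1(\Lambda)$ lies in
$H^1(A)\otimes H^1(A)$. Hence the left-hand side, which equals
$\int p^*\ch(\F)\,e^{c_1(\Lambda)}$, depends on $\F$ only through its rank.
The same computation applies to $\OO_A$ in place of $\F$, so
$\chi(\F\otimes M^{-1})=\chi(M^{-1})$. Letting $M$ run through the powers of
$L$, we see that $\F$ and $\OO_A$ have the same Hilbert polynomial.

Write $\F=\I_{Z'}\otimes N$, where $N=L(-G)$, $G$ is the divisorial part of
$\I_Z$, and $\codim Z'\ge2$. Then
\[
\chi(N\otimes L^n)-\chi(L^n)=\chi\bigl((N\otimes L^n)_{|Z'}\bigr).
\]
The right-hand side has degree $\le g-2$ in $n$ and is non-negative for
$n\gg0$. Thus $N\cdot L^{g-1}=0$ and, if $g\ge2$, $N^2\cdot L^{g-2}\ge0$. By
the Hodge index theorem $N$ is numerically trivial. Both sides then vanish, so
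$Z'=\emptyset$ and $Z=G$ has class $\ell$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{basic} for simple abelian
varieties}

\noindent\textbf{Proof of Theorem \ref{basic} for $A$ simple.}
Put $\F=\I_Z\otimes L$ and assume that $V_{>0}(\F)$ is finite, possibly empty.
Set
\[
H=H^0(A,L),\qquad d=\dim H=\chi(\ell),\qquad r=\chi(\F).
\]
By Lemma \ref{positive}, $r>0$. The set $S=\varphi_L^{-1}(V_{>0}(\F))$ is
finite; let $U=A\smallsetminus S$. For $u\in U$ the sheaf
$\I_Z\otimes t_u^*L$ has no higher cohomology, so
\[
K_u:=H^0(A,\I_{Z+u}\otimes L)\cong H^0(A,\I_Z\otimes t_u^*L)
\]
is an $r$-dimensional subspace of $H$. By base change these subspaces are the
fibres of a subbundle
\[
\K=q_*(p^*\I_Z\otimes\sigma^*L)_{|U}\ \subset\
(q_*\sigma^*L)_{|U}=H\otimes\OO_U .
\]

Choose $a\in U$, a non-zero $s\in K_a$, and $z\in Z$. Since $U$ is dense,
there is $b\in U$ such that $s$ does not vanish at $x:=z+b$. Consider
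\[
X=\{u\in U\mid s\in K_u\},\qquad
Y=\{u\in U\mid\text{all sections in $K_u$ vanish at $x$}\}.
\]
Then $a\in X$ and $b\in Y$, while $X\cap Y=\emptyset$ because $s(x)\neq0$.
Moreover, $X$ is the zero locus of a section of $(H\otimes\OO_U)/\K$, and $Y$
is the zero locus of a section of $\K^\vee$. Being non-empty, they satisfy
\begin{equation}\label{count}
\dim X\ge g-(d-r),\qquad \dim Y\ge g-r.
\end{equation}

Suppose that $d\le g$. By Lemma \ref{bezout}(2), applied to components of
maximal dimension, the closures $\overline X,\overline Y\subset A$ meet in a
non-empty set of dimension $\ge g-d$. But $X$ and $Y$ are closed in $U$ and
disjoint, so $\overline X\cap\overline Y\subset S$. Therefore $S\neq\emptyset$,
which proves (1), and $d=g$, which proves (2). \qed

\begin{remark}
(a) The simplicity of $A$ was used only in the last paragraph.

\noindent(b) If $Z$ is the origin, then $S$ is the base locus of $|L|$, $X$ is
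the part of a divisor of $|L|$ lying in $U$, and $Y$ is a fibre of the
morphism $U\to\mathbb P^{d-1}$. As observed in \cite{p}, this example shows
that both bounds of Theorem \ref{basic} are sharp.
\end{remark}

\noindent\textbf{Proof of Theorem \ref{main}.}
Let $L$ be any line bundle of class $\ell$. Since $A$ is simple and
$\chi(\ell)<g$, we have just proved the following.

\noindent$(*)$ \emph{If $\I$ is a non-zero ideal sheaf and
$V_{>0}(\I\otimes L)$ is finite, then either $\I=\OO_A$, or the divisorial
part of $\I$ has class $\ell$.}

\noindent\emph{Proof of (1).} Let $E_0$ be a prime component of $E$. Take
\[
L=\OO_A(E),\qquad \I=\adj(E_0)\cdot\OO_A(-(E-E_0)).
\]
Then $\I\otimes L\cong\adj(E_0)\otimes\OO_A(E_0)$. Since
$V_{>0}(\OO_A)=\{0\}$, Proposition \ref{ideals}(1) and Theorem \ref{gl} show
that $V_{>0}(\I\otimes L)$ is finite. The divisorial part of $\I$ is $E-E_0$,
which does not have class $\ell$. By $(*)$, $\I=\OO_A$. Hence $E=E_0$ is prime
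and $\adj(E)=\OO_A$, so $E$ is normal with rational singularities.

\noindent\emph{Proof of (2).} As $\widehat A$ is divisible, we can choose $L$
so that $D\in|L^m|$. By Proposition \ref{ideals}(2) and Theorem \ref{gl},
$(*)$ applies to $\I=\J(\frac1mD)$. If $\I=\OO_A$, then
$\lfloor\frac1mD\rfloor=0$ and the pair is log terminal. Otherwise
$E=\lfloor\frac1mD\rfloor$ has class $\ell$. The divisor $D-mE$ is then
effective and numerically trivial, hence zero. \qed

\section{Proof of Theorem \ref{basic} for arbitrary abelian varieties}

This section is not needed for Theorem \ref{main}. We run the same argument
inside the cosets of a suitable abelian subvariety, and conclude by means of
the following result.

\begin{proposition}[Pareschi--Popa {\cite[Proposition 2.13]{pp}}]\label{cgg}
Let $\F$ be a coherent sheaf on $A$ such that, for each $i>0$, the locus
$V^i(\F)$ is empty or has codimension $>i$. Then, for every non-empty open set
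$\Omega\subset\widehat A$, the evaluation map
$\bigoplus_{\alpha\in\Omega}H^0(A,\F\otimes P_\alpha)\otimes
P_\alpha^{-1}\to\F$ is surjective.
\end{proposition}

Keep the notation $\F,H,d,r,S,U,\K$ of \S2, and let
$\K^\perp\subset H^\vee\otimes\OO_U$ be the annihilator of $\K$. Suppose that
Theorem \ref{basic} fails, so that either $d<g$, or $d=g$ and $S=\emptyset$.

\noindent\emph{Step 1. There is a non-zero abelian subvariety $B$ such that
$K_a=K_b$ for all $a,b\in U$ with $a-b\in B$.}

For $s\in H$ and $\lambda\in H^\vee$, set
\[
X_s=\{u\in U\mid s\in K_u\},\qquad
Y_\lambda=\{u\in U\mid\lambda(K_u)=0\}.
\]
For an abelian subvariety $B$, define
\[
\xi(B)=\min_{(a,s)\in\K}\dim_a\bigl(X_s\cap(a+B)\bigr),\qquad
\eta(B)=\min_{(b,\lambda)\in\K^\perp}\dim_b\bigl(Y_\lambda\cap(b+B)\bigr).
\]
These are the minimal local fibre dimensions of the maps of total spaces
$\K\to(A/B)\times H$ and $\K^\perp\to(A/B)\times H^\vee$, so they are attained
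on dense open sets. Call a point of $\K$ or $\K^\perp$ \emph{good} if it
attains the minimum for every $B$. Since there are countably many $B$, very
general points are good.

As in (\ref{count}), $\xi(A)+\eta(A)\ge2g-d\ge g$. We may therefore choose a
minimal non-zero abelian subvariety $B$ such that
\begin{equation}\label{minimal}
\xi(B)+\eta(B)\ge\dim B.
\end{equation}
It suffices to prove $K_a=K_b$ for a very general point $(a,b)$ of the
irreducible variety $\{(a,b)\in U\times U\mid a-b\in B\}$, which dominates
both factors.

Assume $K_a\neq K_b$. The pairing $K_a\times K_b^\perp\to\mathbb C$ is then
non-zero, so there are good points $(a,s)$ and $(b,\lambda)$ with
$\lambda(s)\neq0$. In particular $X_s\cap Y_\lambda=\emptyset$. Let $X$ be the
closure in $A$ of a $\xi(B)$-dimensional component of $X_s\cap(a+B)$ through
$a$. Let $Y$ be the closure of an $\eta(B)$-dimensional component of
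$Y_\lambda\cap(b+B)$ through $b$. Then $X\cap Y\subset S\cap(a+B)$, and in
fact $X\cap Y=\emptyset$. Indeed, if $B\neq A$ or $S=\emptyset$, the general
coset $a+B$ misses $S$. Otherwise $B=A$ and $d<g$, so a non-empty intersection
would have positive dimension.

Hence $W=X-Y$ is a proper subvariety of $B$. Let $B'\subsetneq B$ be the
largest abelian subvariety leaving $W$ invariant, and $\pi:A\to A/B'$ the
quotient map. Lemma \ref{bezout}(1), applied in $A/B'$, gives
\[
\dim\pi(X)+\dim\pi(Y)=\dim\pi(W)<\dim B-\dim B'.
\]
Near $a$, the fibre of $X\to\pi(X)$ through $a$ is contained in
$X_s\cap(a+B')$. Since $(a,s)$ is good, $\xi(B')\ge\xi(B)-\dim\pi(X)$.
Likewise $\eta(B')\ge\eta(B)-\dim\pi(Y)$. Adding these inequalities and using
(\ref{minimal}), we get
\[
\xi(B')+\eta(B')>\dim B'.
\]
This is impossible if $B'=0$, and contradicts the minimality of $B$ otherwise.

\noindent\emph{Step 2. The support of $Z$ is invariant under $B$.}

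Let $a\in U$. By Step 1, the sections in $K_a$ vanish on $Z+b$ for all $b$ in
a dense open subset of $a+B$, hence on $\Supp Z+a+B$. Equivalently, for every
$\alpha\notin V_{>0}(\F)$, the sections of $\F\otimes P_\alpha$, viewed as
sections of $L\otimes P_\alpha$, vanish on $\Supp Z+B$.

On the other hand, $V^g(\F)=\emptyset$. Indeed, by Serre duality a point
$\alpha\in V^g(\F)$ would give a non-zero, hence injective, map
$\F\otimes P_\alpha\to\OO_A$. A general twist of $\F$ would then have no
sections, whereas $r>0$. As $V_{>0}(\F)$ is finite, Proposition \ref{cgg}
applies with $\Omega=\widehat A\smallsetminus V_{>0}(\F)$. It shows that the
above sections have no common zero outside $Z$. Thus $\Supp Z+B=\Supp Z$,
contrary to the hypothesis of Theorem \ref{basic}. \qed

\end{document}
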